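\documentclass[reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\RR}{\mathcal R}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of symmetry for CKN critical points]{A short proof of symmetry for positive critical points of Caffarelli-Kohn-Nirenberg inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciraolo and Corso which classifies the positive critical points of the $L^p$ Caffarelli-Kohn-Nirenberg inequalities when the associated weighted cone has nonnegative curvature. The proof integrates one pointwise inequality against a cut-off function. It needs no asymptotic expansion, no regularization of the equation, and no second order estimate at the origin or at points where the gradient vanishes. It also removes the assumption that $a=b$ or $p<n/2$.
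\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Throughout the paper we assume that
$$
d\ge 3,\quad 1<p<d,\quad a<a_c:=\frac dp-1,\quad a\le b<a+1,\quad q=\frac{dp}{d-p(1+a-b)},
$$
and we write $p'=p/(p-1)$. The Caffarelli-Kohn-Nirenberg (CKN) inequality \cite{CKN} reads
\begin{equation}\label{CKN}
\Big(\int_{\R^d}|x|^{-bq}|u|^q\,dx\Big)^{1/q}\le C_{a,b}\Big(\int_{\R^d}|x|^{-ap}|Du|^p\,dx\Big)^{1/p}.
\end{equation}
It holds in the space $\DD^{1,p}(\R^d,|x|^{-ap})$ obtained by completing $C_0^\infty(\R^d)$ in the norm on the right. After normalization, its positive critical points are the weak solutions of
\begin{equation}\label{eq_u}
\begin{cases}
\diver(|x|^{-ap}|Du|^{p-2}Du)+|x|^{-bq}u^{q-1}=0\quad\text{in }\R^d,\\
u>0,\qquad u\in\DD^{1,p}(\R^d,|x|^{-ap}).
\end{cases}
\end{equation}

Whether these solutions are radial depends on the two parameters
\begin{equation}\label{n_alpha}
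n=\frac d{1+a-b}\ge d,\qquad \alpha=\frac{(1+a-b)(a_c-a)}{a_c-a+b}>0.
\end{equation}
Radial functions are not extremal when $\alpha^2>\frac{d-1}{n-1}$, see \cite{FS,CM}. In the complementary range, with $a<b$, Dolbeault, Esteban and Loss \cite{DEL} proved that all solutions of \eqref{eq_u} are radial if $p=2$. In the same range, Fan, Li and Zhang \cite{FLZ} recently proved that the extremals are radial for every $p$. Their rearrangement argument does not apply to other critical points. For arbitrary solutions and general $p$, Ciraolo and Corso \cite{CC} obtained the following theorem under the additional assumption that $a=b$ or $p<n/2$.

\begin{theorem}\label{thm_main}
Assume that $(a,b)\ne(0,0)$ and
\begin{equation}\label{alpha_cond}
\alpha\le\sqrt{\frac{d-2}{n-2}}\,.
\end{equation}
Then every solution of \eqref{eq_u} has the form
\begin{equation}\label{bubble}
u(x)=\left(\frac q{p(p-1)^{p-1}}\right)^{\frac1{q-p}}
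\left(\frac{(d-p(1+a))\lambda}{\lambda^p+|x|^{\alpha p'}}\right)^{\frac p{q-p}}
\end{equation}
for some $\lambda>0$.
\end{theorem}

Since $\alpha p'=\frac{(q-p)(d-p(1+a))}{p(p-1)}$, this is the formula of \cite[Theorem 1.1]{CC}, with the constant $c_2$ there equal to $1$. In the variable $|x|^{\alpha-1}x$ it gives \cite[Theorem 1.2]{CC}. The excluded case $a=b=0$ is treated in \cite{Sc,Ve16,CFR}. We do not address the conjecture of \cite{CC} that \eqref{alpha_cond} can be relaxed to $\alpha^2\le\frac{d-1}{n-1}$.

The proof in \cite{CC} follows \cite{CFR} and integrates a differential identity over the whole space. Most of the work goes into justifying this step. It takes an $L^\infty$ bound up to the origin, the sharp asymptotics at infinity of \cite{SV}, and a weighted $W^{1,2}$ estimate for $|Du|^{p-2}Du$, obtained by regularizing the equation. The last estimate is the reason for the additional assumption. Our proof uses none of the three. Its only external inputs are inequality \eqref{CKN}, with any constant, and classical interior regularity away from the origin.

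\medskip

\noindent{\bf Strategy of the proof.} As in \cite{DEL,CC}, we regard \eqref{eq_u} as a critical $p$-Laplace equation on a weighted cone. On $M=\R^d\setminus\{0\}$ we put
\begin{equation}\label{cone}
g=|x|^{2(\alpha-1)}|dx|^2,\qquad d\mu=|x|^{\alpha n-d}\,dx,\qquad r=|x|^\alpha/\alpha .
\end{equation}
We denote by $\nabla$ the gradient of $g$ and by $\diver_\mu$ the divergence with respect to $\mu$. A suitable multiple $v$ of $u^{-p/(n-p)}$ solves
\begin{equation}\label{eq_v}
\diver_\mu X=nP,\qquad\text{where}\quad X=|\nabla v|^{p-2}\nabla v,\quad P=\frac{1+|\nabla v|^p}{p'\,v},
\end{equation}
and Theorem \ref{thm_main} reduces to the next statement.

\begin{theorem}\label{thm_cone}
Assume $(a,b)\ne(0,0)$ and \eqref{alpha_cond}. Let $v\in C^1(M)$ be positive, and suppose that $v$ is smooth and satisfies \eqref{eq_v} in the open set $\Omega=\{\nabla v\ne0\}$. If
\begin{equation}\label{integrability}
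\int_M v^{-n}|\nabla v|^p\,d\mu<\infty\qquad\text{and}\qquad\int_Mv^{-s}\,d\mu<\infty\quad\text{for all }s\ge n,
\end{equation}
then $P$ is constant and $v=\big(1+(Pr)^{p'}\big)/(p'P)$.
\end{theorem}

To prove it, we show that the field $v^{1-n}P^{-\theta}(\nabla_XX-PX)$ has nonnegative divergence in $\Omega$ for $0\le\theta<\theta_0:=\frac n{(n-1)p'}$. This part adapts known computations to the weighted cone. The underlying identity belongs to the line of Obata \cite{Ob} and Serrin and Zou \cite{SZ}. We use it in the form given by Ou \cite{Ou}, from whom we also take the negative power of $P$; see also \cite{CMR,Ve24}. The range $\theta<\theta_0$ comes from the sharp Kato inequality of Sun and Wang \cite{SW}, who combined it with a Caccioppoli estimate on complete unweighted manifolds. Theirs is the argument closest to ours. For $p=2$, the function $P$ was used on manifolds in \cite{CFP} and for CKN inequalities in \cite{CP}.

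The simplification comes from two observations on how to integrate this inequality. First, for $\theta$ close to $\theta_0$, H\"older's inequality bounds the error due to a cut-off $\eta$ by $C\|\nabla\eta\|^2_{L^n(\mu)}$. The origin and infinity both have zero $n$-capacity, so one logarithmic cut-off removes both. Second, the error due to cutting off the set $\{\nabla v=0\}$ has a one-sided bound which contains no second derivatives. Truncation near this set is a familiar device (see for instance \cite{DS}), and here it replaces the second order regularity theory altogether.

\medskip

Section \ref{sect_cone} describes the cone, and Section \ref{sect_ineq} contains the pointwise inequality. In Section \ref{sect_reg} we check that solutions of \eqref{eq_u} give functions $v$ as in Theorem \ref{thm_cone}. The two theorems are proved in Section \ref{sect_proof}.

\section{The weighted cone}\label{sect_cone}

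\subsection{Notation}
The symbols $Du$, $Du\cdot D\varphi$, $|Du|$ and $|x|$ are Euclidean. All other norms, scalar products $\langle\cdot,\cdot\rangle$ and transposes refer to $g$. For a vector field $Z$, we denote by $\nabla Z$ the endomorphism $W\mapsto\nabla_WZ$ and by $Z(f)$ the derivative of $f$ along $Z$. We write $Z=Z_r\partial_r+Z^\perp$ with $Z^\perp$ orthogonal to $\partial_r$.

\subsection{The equation on the cone}
From \eqref{n_alpha} we have
\begin{equation}\label{parameters}
q=\frac{np}{n-p},\qquad \alpha n=d-bq,\qquad \alpha(n-p)=d-p(1+a).
\end{equation}
Since $|\nabla u|=|x|^{1-\alpha}|Du|$, it follows that
$$
d\mu=|x|^{-bq}\,dx,\qquad
|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle\,d\mu=|x|^{-ap}|Du|^{p-2}Du\cdot D\varphi\,dx .
$$
Hence \eqref{CKN} says that $\|u\|_{L^q(\mu)}\le C_{a,b}\|\nabla u\|_{L^p(\mu)}$, and a solution of \eqref{eq_u} satisfies
\begin{equation}\label{weak}
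\int_M|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle\,d\mu=\int_Mu^{q-1}\varphi\,d\mu
\qquad\text{for all }\varphi\in\DD^{1,p}(\R^d,|x|^{-ap}).
\end{equation}

\subsection{The Bochner formula}
In polar coordinates $g=dr^2+\alpha^2r^2g_{\mathbb S^{d-1}}$ and
$$
d\mu=(\alpha r)^{n-d}\,dV_g=(\alpha r)^{n-1}\,dr\,dV_{\mathbb S^{d-1}} .
$$
In particular $\diver_\mu Z=\diver_gZ+(n-d)Z_r/r$. The standard formulas for a metric cone give $\nabla(r\partial_r)=\Id$ and
\begin{equation}\label{curvature}
\Hess(\log r)(Z,Z)=\frac{|Z^\perp|^2-Z_r^2}{r^2},\qquad
\Ric(Z,Z)=(d-2)(\alpha^{-2}-1)\frac{|Z^\perp|^2}{r^2}.
\end{equation}
We set $\kappa=(d-2)\alpha^{-2}-(n-2)$, so that \eqref{alpha_cond} means $\kappa\ge0$.

\begin{lemma}\label{lem_bochner}
Every smooth vector field $Z$ on an open subset of $M$ satisfies
$$
\diver_\mu(\nabla_ZZ)=Z(\diver_\mu Z)+\tr\big((\nabla Z)^2\big)+(n-d)\frac{Z_r^2}{r^2}+\kappa\frac{|Z^\perp|^2}{r^2}.
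$$
\end{lemma}

\begin{proof}
The Ricci identity and the product rule give
\begin{align*}
\diver_g(\nabla_ZZ)&=Z(\diver_gZ)+\tr\big((\nabla Z)^2\big)+\Ric(Z,Z),\\
(\nabla_ZZ)_r/r&=Z(Z_r/r)-\Hess(\log r)(Z,Z).
\end{align*}
Add $n-d$ times the second line to the first and use \eqref{curvature}.
\end{proof}

\section{A pointwise differential inequality}\label{sect_ineq}
In this section $v$ is as in Theorem \ref{thm_cone}. The functions $P>0$ and $\rho:=|X|=|\nabla v|^{p-1}$ are continuous in $M$. All computations take place in $\Omega=\{\rho>0\}$, where everything is smooth. There we define
$$
\nu=X/\rho,\qquad E=\nabla X-P\Id,\qquad \tau=X_r/r-P,\qquad Y=EX=\nabla_XX-PX,
$$
and
$$
\RR=\tr(E^2)+(n-d)\tau^2+\kappa|X^\perp|^2/r^2 .
$$
In this notation, equation \eqref{eq_v} becomes
\begin{equation}\label{trace}
\tr E+(n-d)\tau=0 .
\end{equation}

\begin{lemma}\label{lem_identity}
In $\Omega$ we have
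\begin{equation}\label{gradients}
\nabla\rho=E^T\nu+P\nu,\qquad v\nabla P=E^T\nabla v,
\end{equation}
and
\begin{equation}\label{identity}
\diver_\mu(v^{1-n}Y)=v^{1-n}\RR .
\end{equation}
\end{lemma}

\begin{proof}
The first formula is $\nabla|X|=(\nabla X)^T\nu$. Differentiating $p'vP=1+\rho^{p'}$ and using $\rho^{p'-1}=|\nabla v|$, we get
$$
v\nabla P+P\nabla v=|\nabla v|\nabla\rho=E^T\nabla v+P\nabla v,
$$
which is the second one. By \eqref{trace},
$$
\tr\big((\nabla X)^2\big)+(n-d)X_r^2/r^2=\tr(E^2)+(n-d)\tau^2+nP^2 .
$$
So Lemma \ref{lem_bochner} gives $\diver_\mu(\nabla_XX)=nX(P)+nP^2+\RR$. Subtracting $\diver_\mu(PX)=X(P)+nP^2$ and using \eqref{gradients}, we find
$$
\diver_\mu Y=(n-1)X(P)+\RR=(n-1)\frac{\langle Y,\nabla v\rangle}v+\RR ,
$$
which is \eqref{identity}.
\end{proof}

\begin{proposition}\label{prop_ineq}
Let $0\le\theta<\theta_0=\frac n{(n-1)p'}$, and set $\omega=v^{1-n}P^{-\theta}$ and $\gamma=1-\theta/\theta_0>0$. In $\Omega$ we have $\RR\ge0$ and
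\begin{equation}\label{three}
\diver_\mu(\omega Y)\ge\gamma\,\omega\RR,\qquad
|Y|^2\le p'\rho^2\RR,\qquad
\langle Y,\nabla\rho\rangle\ge-\tfrac14\rho P^2 .
\end{equation}
Where $\RR=0$, we have $E=0$, $(n-d)\tau=0$ and $\kappa X^\perp=0$.
\end{proposition}

\begin{proof}
Take an orthonormal basis whose first vector is $\nu$. The matrix of
$$
\nabla X=|\nabla v|^{p-2}\big(\Id+(p-2)\nu\otimes\nu\big)\Hess v
$$
is then a symmetric matrix whose first row has been multiplied by $p-1$. Hence
$$
E=\begin{pmatrix}e&(p-1)z^T\\ z&B\end{pmatrix},\qquad \tr(E^2)=e^2+2(p-1)|z|^2+|B|^2,
$$
with $e\in\R$, $z\in\R^{d-1}$ and $B$ symmetric. So $\RR$ is a sum of nonnegative terms, and the last assertion follows.

By \eqref{trace} and the Cauchy-Schwarz inequality,
$$
e^2=\big(\tr B+(n-d)\tau\big)^2\le(n-1)\big(|B|^2+(n-d)\tau^2\big).
$$
Since $2\ge\frac n{n-1}$, we obtain the Kato inequality
\begin{equation}\label{kato}
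\RR\ge\frac n{n-1}\,Q,\qquad\text{where}\quad Q:=\langle E\nu,E^T\nu\rangle=e^2+(p-1)|z|^2 .
\end{equation}
Now $Y=\rho E\nu$, so \eqref{gradients} and \eqref{kato} give
$$
\langle Y,\nabla P\rangle=\frac{|\nabla v|^p}v\,Q\le p'PQ\le\frac{P\RR}{\theta_0}.
$$
Together with \eqref{identity}, this proves the first inequality in \eqref{three}. For the other two we note that
$$
|Y|^2=\rho^2(e^2+|z|^2)\le p'\rho^2Q,\qquad
\langle Y,\nabla\rho\rangle=\rho(Q+Pe)\ge\rho(e^2+Pe)\ge-\tfrac14\rho P^2 .\qedhere
$$
\end{proof}

\section{Integrability and regularity of solutions}\label{sect_reg}
We begin with the truncation argument of Brezis and Kato \cite{BK}, which needs no iteration here.

\begin{lemma}\label{lem_BK}
A solution $u$ of \eqref{eq_u} belongs to $L^{tq}(\mu)$ for every $t\ge1$.
\end{lemma}

\begin{proof}
For $k>0$ let $u_k=\min\{u,k\}$, $w=uu_k^{t-1}$ and $\varphi=uu_k^{p(t-1)}$. Both $w$ and $\varphi$ are Lipschitz functions of $u$ that vanish at $u=0$, so they lie in the energy space. Moreover
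$$
|\nabla w|^p\le t^pu_k^{p(t-1)}|\nabla u|^p\le t^p|\nabla u|^{p-2}\langle\nabla u,\nabla\varphi\rangle .
$$
Let $C=(tC_{a,b})^p$. By \eqref{CKN}, \eqref{weak} and H\"older's inequality, for every $L>0$,
$$
\|w\|_{L^q(\mu)}^p\le C\int_Mu^{q-p}w^p\,d\mu
\le CL^{p(t-1)}\int_Mu^q\,d\mu+C\Big(\int_{\{u>L\}}u^q\,d\mu\Big)^{1-\frac pq}\|w\|_{L^q(\mu)}^p .
$$
Fix $L$, independent of $k$, so large that the last term is at most $\frac12\|w\|^p_{L^q(\mu)}$. Absorb this term and let $k\to\infty$.
\end{proof}

We use two classical interior results. Let $h$ be smooth and positive in a domain of $\R^d$, and let $u\ge0$ be a $W^{1,p}_{\rm loc}$ weak solution there of $-\diver(h|Du|^{p-2}Du)=Vu^{p-1}$.
\begin{itemize}
\item[(R1)] If $V\in L^m_{\rm loc}$ for some $m>d/p$, then $u$ is continuous, and it is either positive everywhere or identically zero (Serrin \cite{Se}).
\item[(R2)] If $u$ and $V$ are locally bounded, then $Du$ is locally H\"older continuous (DiBenedetto \cite{DiB}, Tolksdorf \cite{To}).
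\end{itemize}

\begin{proposition}\label{prop_reduction}
Let $u$ solve \eqref{eq_u}, let $\sigma=(n-p)/p$, and define $c>0$ by $c^p=n\sigma^{p-1}/p'$. Then $v=c\,u^{-1/\sigma}$ is a positive $C^1$ function on $M$, it is smooth and solves \eqref{eq_v} where $\nabla v\ne0$, and it satisfies \eqref{integrability}.
\end{proposition}

\begin{proof}
By Lemma \ref{lem_BK}, $V=|x|^{-bq}u^{q-p}$ belongs to $L^m_{\rm loc}(M)$ for all finite $m$. By (R1) and (R2), $u$ is positive and $C^1$ in $M$, with locally H\"older gradient. Where $Du\ne0$ the equation is locally uniformly elliptic with smooth data, so $u$ is smooth there by difference quotients and Schauder theory \cite{GT}. The function $v$ has the same regularity.

From $u=(c/v)^\sigma$ and $\sigma q=n$ we compute
$$
|\nabla u|^{p-2}\nabla u=-(\sigma c^\sigma)^{p-1}v^{-n/p'}X,\qquad u^{q-1}=(c/v)^{1+n/p'} .
$$
By the choice of $c$, equation \eqref{weak} gives $\diver_\mu(v^{-n/p'}X)=\frac n{p'}v^{-1-n/p'}$ where $\nabla v\ne0$, and this is \eqref{eq_v}. Finally, $v^{-n}|\nabla v|^p$ is a constant multiple of $|\nabla u|^p$, and $v^{-tn}$ is a constant multiple of $u^{tq}$. So \eqref{integrability} follows from Lemma \ref{lem_BK}.
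\end{proof}

\section{Proof of Theorems \ref{thm_main} and \ref{thm_cone}}\label{sect_proof}
We keep the notation of Section \ref{sect_ineq}, and we first integrate \eqref{three}.

\begin{lemma}\label{lem_caccioppoli}
Let $0\le\theta<\theta_0$. For every Lipschitz function $\eta$ with compact support in $M$,
\begin{equation}\label{caccioppoli}
\int_\Omega\eta^2\omega\RR\,d\mu\le\frac{4p'}{\gamma^2}\int_M\omega\rho^2|\nabla\eta|^2\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
For $\varepsilon>0$ choose a smooth function $\chi$ with $\chi=0$ on $[0,\varepsilon]$, $\chi=1$ on $[2\varepsilon,\infty)$ and $0\le\chi'\le2/\varepsilon$. The field $\eta^2\chi(\rho)\,\omega Y$ is Lipschitz and has compact support in $\Omega$. The divergence theorem, \eqref{three} and Young's inequality give
\begin{align*}
\gamma\int_\Omega\eta^2\chi(\rho)\,\omega\RR\,d\mu
&\le-2\int_\Omega\eta\chi(\rho)\,\omega\langle Y,\nabla\eta\rangle\,d\mu-\int_\Omega\eta^2\chi'(\rho)\,\omega\langle Y,\nabla\rho\rangle\,d\mu\\
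&\le\frac\gamma2\int_\Omega\eta^2\chi(\rho)\,\omega\RR\,d\mu+\frac{2p'}\gamma\int_M\omega\rho^2|\nabla\eta|^2\,d\mu\\
&\qquad+\int_{\{\varepsilon<\rho<2\varepsilon\}}\eta^2\omega P^2\,d\mu .
\end{align*}
The function $\eta^2\omega P^2$ is continuous with compact support in $M$, and the indicator of $\{\varepsilon<\rho<2\varepsilon\}$ tends to zero at every point as $\varepsilon\to0$. Hence the last integral tends to zero. Absorbing the first term on the right and applying Fatou's lemma, we obtain \eqref{caccioppoli}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cone}]
\emph{Step 1: $\RR=0$ in $\Omega$.} Since $p<n$ we have $\theta_0<1$, and therefore
$$
\frac2{p'}-\theta_0=\Big(1-\frac2n\Big)\theta_0\in\Big(0,1-\frac2n\Big).
$$
We fix $\theta\in(0,\theta_0)$ so close to $\theta_0$ that the numbers
$$
\beta=\frac2{p'}-\theta,\qquad\delta=1-\frac2n-\beta
$$
are both positive. Let $s=n+(1-\theta)/\delta>n$, so that $n\beta+s\delta=n-1-\theta$. With $F=1+|\nabla v|^p$ we have $\rho^2\le F^{2/p'}$ and $P=F/(p'v)$. Thus
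$$
\omega\rho^2\le Cv^{1-n+\theta}F^\beta=C\,(v^{-n}F)^\beta\,(v^{-s})^\delta .
$$
Since $\beta+\delta+\frac2n=1$, Lemma \ref{lem_caccioppoli} and H\"older's inequality give
$$
\int_\Omega\eta^2\omega\RR\,d\mu\le C\Big(\int_Mv^{-n}F\,d\mu\Big)^\beta\Big(\int_Mv^{-s}\,d\mu\Big)^\delta\Big(\int_M|\nabla\eta|^n\,d\mu\Big)^{2/n},
$$
with $C$ independent of $\eta$. The first two integrals on the right are finite by \eqref{integrability}. We take $\eta=\eta_k=\min\{1,(2-|\log r|/k)_+\}$. As $k\to\infty$, these functions increase to $1$, and
$$
\int_M|\nabla\eta_k|^n\,d\mu=\frac{C}{k^n}\int_{\{k<|\log r|<2k\}}\frac{dr}r=2Ck^{1-n}\to0 .
$$
Hence $\RR=0$ in $\Omega$.

\smallskip

\emph{Step 2: $X=Pr\partial_r$ in $\Omega$.} By Proposition \ref{prop_ineq} we have $E=0$ in $\Omega$, and then $\nabla P=0$ in $\Omega$ by \eqref{gradients}. Since $\nabla(r\partial_r)=\Id$, the field
$$
T=X-Pr\partial_r=\tau\,r\partial_r+X^\perp
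$$
satisfies $\nabla T=0$ in $\Omega$.

If $n>d$, then $\tau=0$, that is, $\langle T,r\partial_r\rangle=0$. Differentiating this along $T$ gives $|T|^2=0$.

If $n=d$, then $a=b\ne0$ and $\alpha=1-a/a_c\ne1$. So $\kappa\neq0$, which forces $X^\perp=0$. For $Z\ne0$ orthogonal to $\partial_r$ we get $0=\nabla_ZT=Z(\tau)\,r\partial_r+\tau Z$. Hence $\tau=0$, and again $T=0$.

\smallskip

\emph{Step 3: conclusion.} Both sides of $\rho=Pr$ are continuous in $M$, and the right side is positive. So the open set $\Omega=\{\rho>0\}$ is also closed in $M$. It is not empty, because $\mu(M)=\infty$ and \eqref{integrability} prevent $v$ from being constant. As $M$ is connected, $\Omega=M$. Therefore $P$ is constant and $p'vP=1+\rho^{p'}=1+(Pr)^{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_reduction}, Theorem \ref{thm_cone} applies to $v=c\,u^{-1/\sigma}$. Write the constant $P$ as $\alpha\lambda^{1-p}$ with $\lambda>0$. Recalling that $r=|x|^\alpha/\alpha$, we find
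$$
u=\Big(\frac cv\Big)^\sigma=\left(\frac{cp'\alpha\,\lambda}{\lambda^p+|x|^{\alpha p'}}\right)^\sigma .
$$
By \eqref{parameters} and the definition of $c$,
$$
\sigma=\frac p{q-p},\qquad
(cp'\alpha)^p=n\alpha^p\Big(\frac{n-p}{p-1}\Big)^{p-1}=\frac q{p(p-1)^{p-1}}\,\big(d-p(1+a)\big)^p .
$$
This is \eqref{bubble}.
\end{proof}

\end{document}
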